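\documentclass{elsarticle}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}

\begin{document}

\begin{frontmatter}
\title{Large local arcs in small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-uniform local arc is a family of disjoint $k$-arcs in $\PG(2,q)$, any two of which together form an arc. It has $O(q^{3/2})$ members, and for $q$ even only examples of linear size were known. For every prime $p$, including $p=2$, and every $k$, we construct $k$-uniform local arcs of size $\Omega(q^{4/3})$ for $q=p^{2^i}$. For $k=2$ we reach the exponent $11/8$. Over $\F_{2^{2^i}}$ we obtain optimal locally repairable codes of minimum distance $6$ and length $\Omega(q^{11/8})$, $\Omega(q^{4/3})$ and $\Omega(q^{7/3})$ for locality $2$, $3$ and $r\geq5$, respectively. We also let $k$ grow with $q$. In fixed characteristic, and in planes of prime order, local arcs exceed partitions of ovals by a power of $q$ for all $k\leq q^{1/2-\varepsilon}$.
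\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

In a locally repairable code, a lost symbol can be rebuilt from a few of the others. How long an optimal code of this kind can be over a given field is the analogue of the main problem on MDS codes. For minimum distance $6$ it becomes a question on arcs in $\PG(2,q)$. Storage systems usually work over fields such as $\F_{2^8}$ and $\F_{2^{16}}$, and characteristic $2$ is the case in which least is known.

Following Ihringer and Zhou \cite{IZ} and Xiong and Lu \cite{XL}, we call a family of $k$-arcs $S_i$ in $\PG(2,q)$ a \emph{$k$-uniform local arc} if, for all $i\neq j$,
\begin{itemize}
\item $S_i$ and $S_j$ are disjoint, and
\item no three points of $S_i\cup S_j$ are collinear.
\end{itemize}
Its \emph{size} is the number of its members, and $N_k(q)$ denotes the largest possible size. Cutting a conic into pieces gives
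\begin{equation}\label{eq:trivial}
N_k(q)\geq\left\lfloor\frac{q+1}{k}\right\rfloor\geq\frac{q}{2k}\qquad(2\leq k\leq q+1).
\end{equation}

A linear $[n,\kappa,d]_q$ code has \emph{locality} $r$ if each coordinate is a function of at most $r$ others. Such a locally repairable code (LRC) satisfies
\begin{equation}\label{eq:singleton}
d\leq n-\kappa-\lceil\kappa/r\rceil+2,
\end{equation}
see \cite{GHSY}, and it is \emph{Singleton-optimal} if equality holds. By \cite[Theorem 6]{FTFC}, Singleton-optimal LRCs with $d=6$, $r=3$ and $b$ disjoint repair groups correspond to $4$-uniform local arcs of size $b$.

For fixed $k$ one has $N_k(q)=O(q^{3/2})$; see \cite{FTFC,IZ}. Building on work of Hunter, Pohoata, Verstra\"ete and Zhang \cite{HPVZ}, Ihringer and Zhou gave the first superlinear lower bounds. Their main theorem concerns odd characteristic, and its exponents are below $5/4$. They also state that a number field construction of Pohoata \cite{Poh} yields the exponent $3/2-\varepsilon$ for a positive proportion of prime orders. That construction relies on the positivity of real squares and needs the characteristic to be large. For $q$ even, the best bound for $k=4$ that we know of is $N_4(q)\geq q/2$, due to Xiong and Lu \cite{XL}.

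Our main result holds in every characteristic.

\begin{theorem}\label{thm:main}
\begin{enumerate}[label=(\roman*)]
\item Let $s$ be a prime power, $j\geq1$ and $q=s^{4^j}$. For every $k\geq2$,
\[
N_k(q)\geq\frac45\left(\frac qs\right)^{4/3}N_k(s).
\]
In particular, for every fixed prime $p$ and fixed $k\geq 2$,
\[
N_k(q)=\Omega(q^{4/3})\qquad\text{for } q=p^{2^i},\ i\to\infty.
\]
\item As $q\to\infty$ through the eighth powers of prime powers,
\[
N_2(q)\geq\left(\tfrac16-o(1)\right)q^{11/8}.
\]
\end{enumerate}
\end{theorem}

The construction behind (i) is explicit. We find $\sigma^4-\sigma^2+1$ subplanes of order $\sigma$ in $\PG(2,\sigma^4)$ such that no point of one lies on a line of another, and this number is the exact maximum. Any construction can then be repeated inside every subplane, including this one. The exponent $4/3$ is the fixed point of the resulting map $\gamma\mapsto1+\gamma/4$.

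The same constructions give long codes.

\begin{corollary}\label{cor:codes}
There are Singleton-optimal LRCs over $\F_q$ with minimum distance $6$, locality $r$ and $b$ disjoint repair groups of size $r+1$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $r=2$, $q$ is a large eighth power, and $b\geq(\frac16-o(1))q^{11/8}$.
\item $r=3$, $q=s^{4^j}$ with $j\geq1$, and $b\geq\frac45(q/s)^{4/3}$.
\item $r\geq5$, $q=s^{4^j}$ with $j\geq 1$ and $s>4r$, and $b\geq\frac45(q/s)^{7/3}$.
\end{enumerate}
\end{corollary}

For fixed $r$ and $q=2^{2^i}$, the lengths are $\Omega(q^{11/8})$, $\Omega(q^{4/3})$ and $\Omega(q^{7/3})$. As far as we know, the lengths previously recorded in characteristic $2$ are linear in $q$ for $r=2,3$ (see \cite{FTFC,XL}) and quadratic for $r\geq5$ (see \cite{GXY,Jin}). The case $r=4$ does not arise, since the right-hand side of \eqref{eq:singleton} is never $6$ when $r=4$ and $5\mid n$.

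Ihringer and Zhou also asked what happens when $k$ is not constant. Theorem \ref{thm:main}(i) applies to $k\leq q^{1/4}+1$. The next result goes further, and its constants do not depend on $k$.

\begin{theorem}\label{thm:growing}
\begin{enumerate}[label=(\roman*)]
\item For every prime $p$ there is $c_p>0$ such that, for all powers $q$ of $p$ and all $2\leq k\leq q+1$,
\[
N_k(q)\geq c_p\,q^{5/4}k^{-3/2}.
\]
\item For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for all primes $p$ and all $2\leq k\leq p+1$,
\[
N_k(p)\geq c_\varepsilon\,p^{3/2-\varepsilon}k^{-2}.
\]
\end{enumerate}
\end{theorem}

In both settings \eqref{eq:trivial} is therefore beaten by a power of $q$ as long as $k\leq q^{1/2-\varepsilon}$. Theorems \ref{thm:main}(i) and \ref{thm:growing}(i) also combine. For fixed $p$, $k$ and $j$, they give the exponent $\frac43-\frac1{12}4^{-j}$ for all $q=p^m$ with $4^j\mid m$. For example, the exponent is at least $21/16$ for all fourth powers.

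Section \ref{sec:upper} introduces separated subplanes and bounds their number. Section \ref{sec:cons} contains the constructions and the proofs of the three results above. Section \ref{sec:small} lists bounds for small planes, and Section \ref{sec:fut} discusses what remains open.

\section{Upper bounds}\label{sec:upper}

We will verify all our constructions through their secants.

\begin{lemma}\label{le:secant}
Let $k\geq2$. Sets $S_1,\dots,S_b$ of $k$ points each form a local arc of size $b$ if and only if, for every $i$, each line through two points of $S_i$ contains no third point of $S_i$ and no point of any $S_j$ with $j\neq i$.
\end{lemma}
\begin{proof}
The condition is clearly necessary. It implies disjointness, because every point of $S_i$ lies on a secant of $S_i$. It implies that $S_i\cup S_j$ is an arc, because among any three points of this union two belong to the same set.
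\end{proof}

We regard the lines of a subplane as lines of the ambient plane. Recall that every subplane of order $s$ of $\PG(2,q)$ is the image of the canonical $\PG(2,s)$ under an element of $\GL(3,q)$.

\begin{definition}
A family of subplanes of $\PG(2,q)$ is \emph{separated} if no point of one member lies on a line of another member. For a subfield $\F_s$ of $\F_q$, let $M(s,q)$ be the largest size of a separated family of subplanes of order $s$.
\end{definition}

\begin{lemma}\label{le:lift}
If $\F_s\subseteq\F_\sigma\subseteq\F_q$, then
\[
N_k(q)\geq M(s,q)\,N_k(s)\qquad\text{and}\qquad M(s,q)\geq M(\sigma,q)\,M(s,\sigma).
\]
\end{lemma}
\begin{proof}
Put a largest $k$-uniform local arc of $\PG(2,s)$ into each member of a separated family. Every secant is a line of its own subplane, so it misses the other subplanes, and Lemma \ref{le:secant} applies. For the second inequality, put a separated family of subplanes of order $s$ into each member of a separated family of subplanes of order $\sigma$.
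\end{proof}

As for local arcs in \cite{IZ}, an upper bound comes from the expander mixing lemma. We use the following form; see \cite[Theorem 3.1.1]{Hae}.

\begin{lemma}\label{le:eml}
Let $v=q^2+q+1$. If $n$ points and $n$ lines of $\PG(2,q)$ form $I$ incident pairs, then
\[
\left|vI-(q+1)n^2\right|\leq\sqrt q\,n(v-n).
\]
\end{lemma}

\begin{proposition}\label{prop:upper}
For every subfield $\F_s$ of $\F_q$,
\[
M(s,q)\leq\frac{(\sqrt q+s+1)(q-\sqrt q+1)}{s^2+s+1}.
\]
In particular, $M(\sigma,\sigma^4)\leq\sigma^4-\sigma^2+1$.
\end{proposition}
\begin{proof}
Separated subplanes share no point and no line. So $M$ of them have $n=M(s^2+s+1)$ points, $n$ lines and exactly $(s+1)n$ incident pairs. Lemma \ref{le:eml} gives $(q+1)n-(s+1)v\leq\sqrt q\,(v-n)$, that is,
\[
(q+\sqrt q+1)\,n\leq(\sqrt q+s+1)\,v.
\]
Now use $v=(q+\sqrt q+1)(q-\sqrt q+1)$.
\end{proof}

\section{Constructions}\label{sec:cons}

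\subsection{Constructions from subplanes}

We use Singer's description of $\PG(2,q)$ \cite{Sin}. The points are the elements of the cyclic group $G=\F_{q^3}^*/\F_q^*$. The lines are the translates $gD$, $g\in G$, of
\[
D=\{x\F_q^*:\Tr_{q^3/q}(x)=0\}.
\]
Every $g\neq1$ is a quotient of two elements of $D$ in exactly one way. Hence, for $d_1,\dots,d_4\in D$,
\begin{equation}\label{eq:sidon}
d_1d_2=d_3d_4\quad\Longrightarrow\quad d_1\in\{d_3,d_4\}.
\end{equation}

\begin{theorem}\label{thm:subplanes}
For every prime power $\sigma$, we have $M(\sigma,\sigma^4)=\sigma^4-\sigma^2+1$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:upper} it suffices to construct the subplanes. Put $q=\sigma^4$. Then
\[
|G|=(\sigma^2+\sigma+1)(\sigma^2-\sigma+1)(\sigma^4-\sigma^2+1).
\]
Let $B$ and $C$ be the subgroups of $G$ of orders $\sigma^2+\sigma+1$ and $\sigma^4-\sigma^2+1$. These orders are odd, and they divide $\sigma^3-1$ and $\sigma^6+1$, respectively. So they are coprime, and $B\cap C=\{1\}$.

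\medskip\noindent\emph{The base subplane.}
As $\F_{\sigma^3}\cap\F_q=\F_\sigma$, the group $B$ is the image of $\F_{\sigma^3}^*$ in $G$. An $\F_\sigma$-basis of $\F_{\sigma^3}$ is an $\F_q$-basis of $\F_{q^3}$. Moreover, $x^q=x^\sigma$ for $x\in\F_{\sigma^3}$, so $\Tr_{q^3/q}$ restricts to $\Tr_{\sigma^3/\sigma}$. Thus the points of $B$ and the lines $bD$ with $b\in B$ form a subplane $\Pi$ of order $\sigma$.

\medskip\noindent\emph{The key inclusion.}
We claim that
\begin{equation}\label{eq:key}
D\cap BC\subseteq B.
\end{equation}
The map $x\mapsto x^{\sigma^3}$ is an automorphism of order $4$ of $\F_{q^3}=\F_{\sigma^{12}}$. It preserves $\F_q$ and commutes with the trace. So it induces an automorphism $\varphi$ of $G$ with $\varphi^4=1$ and $\varphi(D)=D$. By the two divisibilities above,
\[
\varphi(b)=b\quad(b\in B),\qquad\varphi^2(c)=c^{-1}\quad(c\in C).
\]
Let $d=bc\in D$ with $b\in B$ and $c\in C$. Then
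\[
d\cdot\varphi^2(d)=b^2=\varphi(d)\cdot\varphi^3(d),
\]
and the four factors shown all lie in $D$. By \eqref{eq:sidon}, $d=\varphi(d)$ or $d=\varphi^3(d)$. Either way $\varphi(d)=d$, so $\varphi(c)=c$ and $c=\varphi^2(c)=c^{-1}$. Since $|C|$ is odd, $c=1$. This proves \eqref{eq:key}.

\medskip\noindent\emph{Separation.}
Consider the subplanes $c\Pi$ for $c\in C$. Suppose that a point $c'b'$ of $c'\Pi$ lies on a line $cbD$ of $c\Pi$. Then $(b'b^{-1})(c'c^{-1})\in D\cap BC$, and \eqref{eq:key} gives $c'c^{-1}\in B\cap C$. Hence $c'=c$, and the $|C|$ subplanes are separated.
\end{proof}

\begin{remark}
The objects in this proof are classical. Singer subplanes go back to Bruck \cite{Bru}, and $C$ is the cyclic $(q-\sqrt q+1)$-arc of \cite{BS,FHT}. The index of $BC$ divides $\sigma^3+1$, so $BC$ is one of the two-intersection sets that come from semiprimitive cyclic codes \cite{BM,CK}. One could also deduce \eqref{eq:key} from the known weights of these codes. What we add is the reading of $BC$ as a separated family, which can be iterated.
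\end{remark}

\begin{corollary}\label{cor:iterate}
If $q=s^{4^j}$ with $j\geq1$, then $M(s,q)>\frac45(q/s)^{4/3}$.
\end{corollary}
\begin{proof}
Put $\sigma_i=s^{4^i}$. Lemma \ref{le:lift} and Theorem \ref{thm:subplanes} give
\[
M(s,q)\geq\prod_{i=0}^{j-1}(\sigma_i^4-\sigma_i^2+1)=\left(\frac qs\right)^{4/3}\,\prod_{i=0}^{j-1}(1-\sigma_i^{-2}+\sigma_i^{-4}).
\]
In the last product, the factor with $i=0$ is at least $13/16$. The product of the other factors is at least $1-\sum_{i\geq1}256^{-i}=254/255$. Finally, $\frac{13}{16}\cdot\frac{254}{255}>\frac45$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The inequality follows from Lemma \ref{le:lift} and Corollary \ref{cor:iterate}. For fixed $p$ and $k$, choose $i_0$ with $s_0=p^{2^{i_0}}\geq k$. Every $q=p^{2^i}$ with $i\geq i_0+2$ has the form $s^{4^j}$ with $j\geq1$ and $s\in\{s_0,s_0^2\}$. For these two values, $N_k(s)\geq1$ by \eqref{eq:trivial}.
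\end{proof}

\subsection{Constructions for $k=2$}

As in \cite{IZ}, a point set $\Psi$ is a \emph{$t$-quasiarc} if each of its points lies on at least $t$ lines that meet $\Psi$ in that point only. We replace the subplanes above by larger pieces, each a copy of $\AG(4,\sigma)$ with the origin removed. In such a piece, a Hermitian variety can have three admissible tangents at one point.

The pieces lie on a cone over an ovoid. Such cones were used to construct minimal blocking sets by Sz\H{o}nyi et al.\ \cite{SCG} and by Mazzocca and Polverino \cite{MP}. We choose the vertex so that the incidences inside each piece are governed by a Bose--Chowla set $\theta+\F_\sigma$ \cite{BC}.

\begin{lemma}\label{le:cone}
Let $q=\sigma^4$. For $1\leq i\leq\sigma^2+1$ there are elements $\theta_i\in\F_q\setminus\F_{\sigma^2}$, points $P_i(x)$ and lines $L_i(w)$ of $\PG(2,q)$, where $x,w\in\F_q^*$, with the following properties. The points are pairwise distinct, the lines are pairwise distinct, and
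\begin{equation}\label{eq:cone}
P_i(x)\in L_j(w)\quad\Longleftrightarrow\quad i=j\ \text{ and }\ xw\in\theta_i+\F_\sigma.
\end{equation}
\end{lemma}
\begin{proof}
Write $\Tr=\Tr_{q/\sigma}$, and view $\F_q$ as the vector space underlying $\PG(3,\sigma)$. Each plane has an equation $\Tr(uv)=0$ in $u$, where $v\neq0$ is determined up to a factor in $\F_\sigma^*$.

Call an incident point--plane pair, represented by $(u,v)$, \emph{bad} if $(uv)^\sigma=-uv$. The solutions of $y^\sigma=-y$ form an $\F_\sigma$-space of dimension at most one. So among the $\sigma^2+\sigma+1$ planes through a point, at most one gives a bad pair.

Apply a uniformly random element of $\GL(4,\sigma)$ to an elliptic quadric. Each of its $\sigma^2+1$ pairs of a point and its tangent plane becomes a uniformly random incident pair. The expected number of bad ones is less than $1$, so some elliptic quadric has none. Let $u_i$ represent its points and $v_i$ the corresponding tangent planes. Then
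\[
\Tr(u_iv_j)=0\iff i=j,\qquad\text{and}\qquad(u_iv_i)^\sigma+u_iv_i\neq0.
\]

By the additive form of Hilbert's Theorem 90, there is $\theta_i\in\F_q$ with $\theta_i^\sigma-\theta_i=u_iv_i$. Since $\theta_i^{\sigma^2}-\theta_i=(u_iv_i)^\sigma+u_iv_i\neq0$, we have $\theta_i\notin\F_{\sigma^2}$. Define
\[
P_i(x)=(u_i:x:x^\sigma),\qquad L_j(w):\ v_jX_0+wX_1-w^\sigma X_2=0.
\]
Suppose that $(u_{i'},x',x'^\sigma)=\lambda(u_i,x,x^\sigma)$. The last two coordinates give $\lambda\in\F_\sigma$, and the first then gives $i'=i$ and $\lambda=1$. So the points are distinct. The same argument applies to the lines, as distinct points of the quadric have distinct tangent planes.

Finally, $P_i(x)\in L_j(w)$ means that $u_iv_j=(xw)^\sigma-xw$. Taking traces gives $i=j$. For $i=j$ the equation says precisely that $xw-\theta_i\in\F_\sigma$.
\end{proof}

\begin{theorem}\label{thm:quasiarc}
As $q\to\infty$ through the eighth powers of prime powers, $\PG(2,q)$ contains a $3$-quasiarc with at least $(\frac16-o(1))q^{11/8}$ points.
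\end{theorem}
\begin{proof}
Write $q=\sigma^4$ and $\sigma=\tau^2$, and take the configuration of Lemma \ref{le:cone}. Fix $i$ and put $\theta=\theta_i$. Identify $\F_q$ with $\AG(4,\sigma)\subset\PG(4,\sigma)$. Call the affine lines $(\theta+\F_\sigma)/w$, $w\in\F_q^*$, \emph{admissible}.

Through a point $x\neq0$ pass the $\sigma$ admissible lines with $w=(\theta+t)/x$, $t\in\F_\sigma$. Their directions are $x/(\theta+t)$. Any four of these are linearly independent over $\F_\sigma$. Indeed, clearing denominators in a dependence would give a nonzero polynomial of degree at most $3$ with root $\theta$, whereas $\theta$ has degree $4$. Hence exactly $\binom\sigma3$ of the $\sigma^3+\sigma^2+\sigma+1$ hyperplanes through $x$ contain three of these lines.

We need the following standard facts on a nondegenerate Hermitian variety in $\PG(4,\tau^2)$; see \cite{HT}. It has $(\tau^5+1)(\tau^2+1)$ points. Of the $\tau^4+\tau^2+1$ lines through one of its points $x$ inside the tangent hyperplane at $x$, exactly $\tau^3+1$ lie on the variety. The others meet it only in $x$.

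Let $\cH$ be the image of such a variety under a uniformly random element of $\GL(5,\sigma)$. Call $x\in\F_q^*$ \emph{good} if $x\in\cH$ and three admissible lines through $x$ meet $\cH$ only in $x$. The distribution of $\cH$ is invariant under $\GL(5,\sigma)$, which is transitive on incident point--line--hyperplane triples. For fixed $x$ this has three consequences.
\begin{itemize}
\item The probability that $x\in\cH$ is $(1+o(1))/\tau$.
\item Given $x\in\cH$, the tangent hyperplane is uniform among the hyperplanes through $x$. So it contains three admissible lines through $x$ with probability $\frac16+o(1)$.
\item Given also the tangent hyperplane, each of these three lines lies on $\cH$ with probability $(\tau^3+1)/(\tau^4+\tau^2+1)=o(1)$.
\end{itemize}
The expected number of good points is thus at least $(\frac16-o(1))\tau^7$, uniformly in $i$. Choose $\cH$ with at least this many, and let $\Psi_i$ be the set of the $P_i(x)$ with $x$ good.

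The set $\Psi=\bigcup_i\Psi_i$ has at least $(\frac16-o(1))\tau^{11}$ points. By \eqref{eq:cone}, the line $L_i(w)$ meets $\Psi$ only in points $P_i(x)$ with $x\in(\theta_i+\F_\sigma)/w$. So the three admissible lines at a good point give three lines of $\PG(2,q)$ that meet $\Psi$ in that point only.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Dualizing Theorem \ref{thm:quasiarc} gives at least $(\frac16-o(1))q^{11/8}$ lines, each with three marked points that lie on none of the other lines. Keep two marked points on each line and apply Lemma \ref{le:secant}.
\end{proof}

\subsection{Constructions for growing $k$}

Both parts of Theorem \ref{thm:growing} follow the plan of \cite{HPVZ,IZ}. We work in a ring that maps onto the field, with coordinates so small that every incidence lifts to the ring. The arcs lie on parabolas. To control the dependence on $k$, we keep the shifts of these parabolas constant modulo an auxiliary prime whose norm has the same order as $k$.

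\begin{proof}[Proof of Theorem \ref{thm:growing}(i)]
Let $q=p^m$ and $R=\F_p[\xi]$. Write $\F_q$ as a quotient of $R$, so that its elements are the polynomials of degree less than $m$. Let $e$ be minimal with $p^e\geq k$, and put $w=\lfloor(m-2e)/4\rfloor$. Then $p^e<pk$ and $w\geq(m-2e-3)/4$, so
\[
qp^{w-e}\geq p^{-9/4}q^{5/4}k^{-3/2}.
\]
It suffices to show that $N_k(q)\geq qp^{w-e}/(2p)$. For $w\leq1$ this follows from \eqref{eq:trivial}, so let $w\geq2$.

Choose distinct monic irreducible $\pi,\rho\in R$ of degrees $e$ and $2w$. Let $a\mapsto\bar a$ be the involutory automorphism of the field $R/(\rho)$. For $u\in R$, let $u^*$ be the polynomial of degree less than $2w$ that represents $\bar u$. Fix a set $T$ of $k$ polynomials of degree less than $e$. Consider all pairs $(u,z)\in R^2$ with
\[
\deg u<2w,\qquad\deg z<m,\qquad\pi\mid z,\qquad z+\bar z+u\bar u=0\ \text{ in }R/(\rho).
\]
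Since $e+2w\leq m$, the Chinese remainder theorem shows that there are $p^{m-e-w}$ choices of $z$ for each $u$. This gives $qp^{w-e}$ pairs. For each of them put
\[
S_{u,z}=\{(u+\rho t,\ u^*(u+\rho t)+\rho^2t^2+z):t\in T\}\subset\AG(2,q).
\]
This is a set of $k$ points. Its secant for distinct $t_1,t_2\in T$ is
\[
Y=u^*X+\rho(t_1+t_2)(X-u)-\rho^2t_1t_2+z.
\]

Suppose that the point of $S_{u',z'}$ with parameter $t$ lies on this secant. Then
\begin{equation}\label{eq:poly}
(u'^*-u^*)(u'+\rho t)-\rho(t_1+t_2)(u'-u)+\rho^2(t-t_1)(t-t_2)+z'-z=0
\end{equation}
in $\F_q$. As $4w+2e\leq m$, every term has degree less than $m$, so \eqref{eq:poly} holds in $R$. Modulo $\rho$ it reads $(\bar u'-\bar u)u'+z'-z=0$. Adding the conjugate equation and using the conditions on $z$ and $z'$, we get
\[
(u'-u)(\bar u'-\bar u)=0.
\]
Hence $u'=u$, and \eqref{eq:poly} becomes $\rho^2(t-t_1)(t-t_2)=z-z'$. Thus $\pi$ divides $t-t_1$ or $t-t_2$. Comparing degrees gives $t\in\{t_1,t_2\}$, and then $z'=z$. By Lemma \ref{le:secant}, the sets $S_{u,z}$ form a local arc of size $qp^{w-e}$.
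\end{proof}

For prime fields, the Hermitian condition in this proof is replaced by Pohoata's trace argument \cite{Poh}.

\begin{proof}[Proof of Theorem \ref{thm:growing}(ii)]
Fix $n=2^j\geq\max(2,1/\varepsilon)$. All implied constants depend only on $n$. By \eqref{eq:trivial} we may assume that $p$ is large.

\medskip\noindent\emph{The number field.}
The first $j+1$ primes generate a subgroup of order $2^{j+1}$ in $\Q^*/(\Q^*)^2$. The Legendre symbol modulo $p$ is trivial on some subgroup of order $2^j$ of it. Adjoining the corresponding square roots gives a totally real field $K$ of degree $n$ in which $p$ splits completely. Only finitely many fields $K$ arise in this way.

Let $\cO$ be the ring of integers of $K$, and let $\mathfrak p$ be an ideal with $\cO/\mathfrak p=\F_p$. Write $\|a\|$ for the largest absolute value of a conjugate of $a$. For $y\geq1$ there are $\Theta(y^n)$ elements $a\in\cO$ with $\|a\|\leq y$. A nonzero element of an ideal of norm $N$ satisfies $\|a\|\geq N^{1/n}$.

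\medskip\noindent\emph{The arcs.}
Choose $h\geq1$ with $h=O(k^{1/n})$ and a set $T\subset\cO$ of $k$ elements with $\|t\|\leq h$. Put $H=p^{1/(2n)}/6$. If $h>H$, then $k=\Omega(\sqrt p)$ and \eqref{eq:trivial} suffices. So let $h\leq H$.

By Landau's prime ideal theorem there is a prime ideal $\mathfrak q$ whose norm is $O(k)$ and exceeds $(2nh)^n$. Thus
\begin{equation}\label{eq:gap}
a\in\mathfrak q,\ \|a\|\leq2nh\quad\Longrightarrow\quad a=0.
\end{equation}
The pigeonhole principle gives two sets $U,Z\subset\cO$ as follows.
\begin{itemize}
\item $U$ consists of $\Omega(H^n/k)$ elements with $\|u\|\leq H$, all congruent modulo $\mathfrak q$.
\item $Z$ consists of $\Omega(H^{2n-2}/k)$ elements with $\|z\|\leq H^2$, all congruent modulo $\mathfrak q$ and all with the same trace to $\Q$.
\end{itemize}
For $u\in U$ and $z\in Z$, let $S_{u,z}$ be the reduction modulo $\mathfrak p$ of
\[
\{(u+t,\ (u+t)^2+t^2+z):t\in T\}.
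\]
It has $k$ points, since $2h<p^{1/n}$. Its secant for distinct $t_1,t_2\in T$ is
\[
Y=X^2+(X-u)^2+z-2(X-u-t_1)(X-u-t_2),
\]
in which the terms in $X^2$ cancel.

\medskip\noindent\emph{The secants.}
Suppose that the point of $S_{u',z'}$ with parameter $t$ lies on this secant, and put $\delta=u'-u$. Then
\[
\Delta=\delta^2+2\delta(t-t_1-t_2)+2(t-t_1)(t-t_2)+z'-z
\]
lies in $\mathfrak p$. As $\|\Delta\|\leq26H^2<p^{1/n}$, we have $\Delta=0$.

Since $\delta$ and $z'-z$ lie in $\mathfrak q$, so does $2(t-t_1)(t-t_2)$. The ideal $\mathfrak q$ is prime, so \eqref{eq:gap} forces $t\in\{t_1,t_2\}$, say $t=t_1$. Then $\delta^2-2\delta t_2=z-z'$. Taking traces and using the Cauchy--Schwarz inequality,
\[
\Tr(\delta^2)=2\Tr(\delta t_2)\leq2h\sqrt{n\Tr(\delta^2)}.
\]
So $\|\delta\|\leq\sqrt{\Tr(\delta^2)}\leq2h\sqrt n$, and \eqref{eq:gap} gives $\delta=0$. Hence $z'=z$ as well. By Lemma \ref{le:secant},
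\[
N_k(p)\geq|U||Z|=\Omega(p^{3/2-1/n}k^{-2}).\qedhere
\]
\end{proof}

\subsection{Constructions of codes}

The next lemma is the usual parity-check criterion; compare \cite{FTFC,GXY}.

\begin{lemma}\label{le:code}
Let $h=3$ if $r\in\{2,3\}$, and $h=4$ if $r\geq5$. Let $b\geq2$, and let $A_1,\dots,A_b\subset\F_q^h$ be sets of $r+1$ vectors each such that:
\begin{enumerate}[label=(\alph*)]
\item any five or fewer vectors of $A_i$ are affinely independent;
\item for $i\neq j$, no difference of two distinct vectors of $A_i$ lies in the span of the differences of three vectors of $A_j$.
\end{enumerate}
Then there is a Singleton-optimal $[(r+1)b,\ rb-h,\ 6]_q$ LRC with locality $r$ and $b$ disjoint repair groups.
\end{lemma}
\begin{proof}
Take the code of all $(c_{i,a})_{1\leq i\leq b,\,a\in A_i}$ with
\[
\sum_{a\in A_i}c_{i,a}=0\quad(1\leq i\leq b),\qquad\sum_{i=1}^b\sum_{a\in A_i}c_{i,a}\,a=0.
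\]
It has locality $r$ and dimension $\kappa\geq rb-h$. A codeword never has exactly one nonzero entry in a group. So a nonzero word of weight at most $5$ lives in one group, contradicting (a), or in two groups with weights $2$ and at most $3$, contradicting (b). Hence $d\geq6$.

For $\kappa=rb-h$, the right-hand side of \eqref{eq:singleton} is $h+\lfloor h/r\rfloor+2=6$. For larger $\kappa$ it is smaller. So $\kappa=rb-h$ and $d=6$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:codes}]
(i) Take the lines with three marked points from the proof of Theorem \ref{thm:main}(ii). On each line, represent the marked points by vectors $a$, $a'$ and $a-a'$, and use the set $\{0,a,a'\}$ in Lemma \ref{le:code}.

(ii) Let $M=M(s,q)$, and let $g_1,\dots,g_M\in\GL(3,q)$ map the canonical $\PG(2,s)$ onto separated subplanes. Let $A_i$ consist of $0$ and the three columns of $g_i$. The differences of $A_i$ are points of the $i$-th subplane, and the spans in (b) are lines of the $j$-th. Apply Lemma \ref{le:code} and Corollary \ref{cor:iterate}.

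(iii) Since $s>4r$, there is a set $T\subset\F_s$ of $r+1$ elements with distinct fourth powers. Put $\nu(t)=(t,t^2,t^3)$, and let $\Lambda$ be a set of coset representatives of $\F_s^*$ in $\F_q^*$. With $g_i$ as in (ii), define
\[
A_{i,\lambda}=\{(g_i\nu(t),\ \lambda t^4):t\in T\}\qquad(1\leq i\leq M,\ \lambda\in\Lambda).
\]
Condition (a) follows from the Vandermonde determinant. For (b), suppose that there are $t_1\neq t_2$, distinct $t_3,t_4,t_5$ in $T$, and $\alpha,\beta\in\F_q$ with
\begin{align*}
g_i\bigl(\nu(t_1)-\nu(t_2)\bigr)&=g_{i'}\bigl(\alpha(\nu(t_3)-\nu(t_5))+\beta(\nu(t_4)-\nu(t_5))\bigr),\\
\lambda(t_1^4-t_2^4)&=\lambda'\bigl(\alpha(t_3^4-t_5^4)+\beta(t_4^4-t_5^4)\bigr).
\end{align*}
The first equation puts a point of the $i$-th subplane on a line of the $i'$-th, so $i=i'$. It then writes a vector of $\F_s^3$ as a combination of two independent vectors of $\F_s^3$, so $\alpha,\beta\in\F_s$. As $t_1^4\neq t_2^4$, the second equation gives $\lambda/\lambda'\in\F_s^*$, that is, $\lambda=\lambda'$. Thus Lemma \ref{le:code} applies with
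\[
b=M\,\frac{q-1}{s-1}>\frac45\left(\frac qs\right)^{7/3}.\qedhere
\]
\end{proof}

\section{Small Numbers}\label{sec:small}

The inequality $N_k(\sigma^4)\geq(\sigma^4-\sigma^2+1)N_k(\sigma)$ is already effective in small planes. The lower bounds below use the values of $N_k(2)$, $N_k(3)$ and $N_k(4)$ computed in \cite[Section 4]{IZ}. The upper bounds come from the general bound in \cite[Section 2]{IZ}.

\begin{center}
\begin{tabular}{c|ccc|c}
$q$ & $N_2(q)$ & $N_3(q)$ & $N_4(q)$ & size for $k=4$ in \cite{XL}\\ \hline
$16$ & $39$--$49$ & $13$--$26$ & $13$--$17$ & $8$\\
$81$ & $292$--$533$ & $73$--$267$ & $73$--$170$ & $39$\\
$256$ & $1687$--$2956$ & $964$--$1446$ & $241$--$906$ & $128$
\end{tabular}
\end{center}

Thus there is a Singleton-optimal $[964,720,6]$ LRC with locality $3$ over $\F_{2^8}$, where \cite{XL} gives length $512$. Over $\F_{2^{16}}$, two lifting steps from $\PG(2,2)$ give length $4\cdot13\cdot65281=3\,394\,612$, compared with $131\,072$.

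\section{Concluding Remarks}\label{sec:fut}

We have not determined the order of $N_k(q)$ in small characteristic. For $q=2^{2^i}$ the exponent lies between $4/3$ and $3/2$. When the degree of $\F_q$ over its prime field is not divisible by $4$, our bound in fixed characteristic is only the one in Theorem \ref{thm:growing}(i). We do not know whether $N_4(2^m)\leq2^{(3/2-c)m}$ for some $c>0$ and all large $m$.

By Proposition \ref{prop:upper}, the step from $\sigma$ to $\sigma^4$ cannot be improved with separated subplanes. For other degrees $m\geq3$ the proposition allows $M(\sigma,\sigma^m)$ to have order $\sigma^{3m/2-2}$. If this order were attained for all powers $\sigma$ of $p$, iteration would give the exponent $(3m-4)/(2m-2)$ in characteristic $p$. Does this happen for some $m>4$ when $p=2$?

For growing $k$, a gap remains between Theorem \ref{thm:growing} and the upper bound $O((q/k)^{3/2})$ that follows from \cite{IZ}. Our constructions gain nothing once $k$ reaches $\sqrt q$, and they leave open the regime $k\sim Cq$ raised there. It would be interesting to know whether $kN_k(q)\leq q^{1+o(1)}$ for all $k\geq q^{1/2+\varepsilon}$.

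\end{document}
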